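\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathcal G}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\title[Global well-posedness of mKdV in a critical space]{Global well-posedness of the modified Korteweg-de Vries equation in a critical space containing self-similar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53 (primary), 35A01, 35A02, 35C06}

\begin{document}

\begin{abstract}
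We prove that the modified Korteweg-de Vries equation, focusing or defocusing, is globally well posed on $0<t<+\infty$ for data of any size in the critical space of Correia, C\^ote and Vega. Solutions are unique in both directions of time, are continuous in time, and depend on the data in a locally Lipschitz way. Their norm grows at most like a power of $t+1/t$. For either sign, we show that it need not stay bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the modified Korteweg-de Vries equation on the line,
\begin{equation}\label{mkdv}\tag{mKdV}
\partial_t u+\partial_x^3u+\epsilon\,\partial_x(u^3)=0,
\end{equation}
which is focusing for $\epsilon=1$ and defocusing for $\epsilon=-1$. The equation is invariant under
\[ u\mapsto u_\lambda(t,x)=\lambda^{1/3}u(\lambda t,\lambda^{1/3}x). \]
The fixed points of this scaling are the self-similar solutions $t^{-1/3}V(t^{-1/3}x)$. They emanate at $t=0$ from combinations of a Dirac mass and a principal value \cite{CCV19,DK}, and they govern the long time behavior of small solutions \cite{HN99,HN01,GPR16,HaGr16}.

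A self-similar profile decays only like $|x|^{-1/4}$ on the left. Its Fourier transform does not tend to zero at infinity and may jump at the origin. It therefore lies outside the well-posedness theories in $H^s$ (\cite{KPV93} for $s\ge1/4$, \cite{HKV} for $s>-1/2$) and in Fourier-Lebesgue spaces \cite{GV09,CC24}. Correia, C\^ote and Vega \cite{CCV20} introduced a scale invariant space $\E$ which does contain these solutions. In $\E$ they proved local existence, uniqueness forward in time, and global existence forward in time for small data. They left backward uniqueness as an open problem. Their results also give no dependence on the data and no continuation of large solutions.

Later, Correia and C\^ote \cite{CC22,CC24} constructed solutions which behave at $t=0$ like a small self-similar solution plus a prescribed subcritical perturbation. At positive times, \cite{CC24} gives local well-posedness for small subcritical perturbations of small self-similar solutions, in weighted spaces not comparable with $\E$. To our knowledge, the questions above have remained open in $\E$.

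We answer all of them, for both signs and with no restriction on the data.

\section{Main results}

\subsection{Notations and functional setting}

We write $\hat u(p)=\int e^{-ipx}u\,dx$, $\G(t)=e^{-t\partial_x^3}$, and $\tilde u(t,p)=e^{-itp^3}\hat u(t,p)$ for the profile of $u$. For $t>0$, the space $\E(t)$ of \cite{CCV20} consists of the real tempered distributions for which
\[ \|u\|_{\E(t)}:=\|\tilde u\|_{L^\infty(\R)}+t^{-1/6}\|\partial_p\tilde u\|_{L^2((0,+\infty))}<+\infty. \]
One has $\|u_\lambda(t)\|_{\E(t)}=\|u(\lambda t)\|_{\E(\lambda t)}$. Let $L=x-3t\partial_x^2$, so that $\widehat{Lu}=ie^{itp^3}\partial_p\tilde u$. Taking into account the jump of $\tilde u$ at $0$, every $u\in\E(t)$ satisfies
\begin{equation}\label{af}
Lu=a+f,\qquad a=-\frac1\pi\Im\hat u(0^+),\qquad \|f\|_{L^2}=\pi^{-1/2}\|\partial_p\tilde u\|_{L^2((0,+\infty))}.
\end{equation}
The letters $a$ and $f$ keep this meaning throughout.

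A \emph{solution} on an interval $I\subset(0,+\infty)$ is a distributional solution $u\in\mathscr C(I,\mathcal S')$ of \eqref{mkdv} such that $\|u(t)\|_{\E(t)}$ is locally bounded on $I$. This class contains the one used in \cite{CCV20}.

We set $\jap x=(1+x^2)^{1/2}$, $\ell(t)=\max(t,1/t)$ and $I(c,r)=(c-r,c+r)$. We fix $\chi=\zeta^3$, where $\zeta\in\mathscr C_c^\infty((-1,1))$ is even, $0\le\zeta\le1$, and $\zeta=1$ on $[-1/2,1/2]$. Note that $|(\chi^2)^{(j)}|\lesssim\chi$ for $j\le3$.

\subsection{Main results}

The result that we improve is the following.

\begin{thm*}[\cite{CCV20}]
Every $u_1\in\E(1)$ is the value at $t=1$ of a solution on some interval $[1/T,T]$, $T>1$. Two solutions which agree at some time agree at later times. If $\|u_1\|_{\E(1)}$ is small, the solution extends to $[1,+\infty)$ with bounded norm, and approaches a self-similar solution.
\end{thm*}

Our main theorem is global well-posedness.

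\begin{thm}\label{th1}
Let $\epsilon=\pm1$.
\begin{enumerate}
\item For every $u_1\in\E(1)$ there is a solution $u$ on $(0,+\infty)$ with $u(1)=u_1$. The maps $t\mapsto\tilde u(t)\in L^\infty(\R)$ and $t\mapsto\partial_p\tilde u(t)\in L^2((0,+\infty))$ are continuous, and $a$ does not depend on $t$.
\item Two solutions on an interval $I$ which agree at one time agree on all of $I$.
\item For every $K$ there is $C=C(K)$ such that, if $\|u_1\|_{\E(1)}\le K$, then
\[ \forall t>0,\qquad \|u(t)\|_{\E(t)}\le C\max(t,1/t)^{C}. \]
\item For every $K$ and $T>1$ there is $C=C(K,T)$ such that the solutions $u,u^\sharp$ with data of norm at most $K$ satisfy
\[ \sup_{1/T\le t\le T}\|u(t)-u^\sharp(t)\|_{\E(t)}\le C\|u_1-u_1^\sharp\|_{\E(1)}. \]
\end{enumerate}
\end{thm}

Thus, for all $t_1,t_2>0$, the flow is a bijection from $\E(t_1)$ onto $\E(t_2)$ which is bi-Lipschitz on bounded sets. The time interval cannot be enlarged, since self-similar solutions blow up at $t=0$. No perturbation in $\E(1)$ of such a solution, however large, blows up at a positive time.

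One may ask whether the bound in (3) can be made uniform in time, as it is on $[1,+\infty)$ for small data. The answer is no, for both signs.

\begin{thm}\label{th2}
If $\epsilon=1$, there is a solution with $\|u(t)\|_{\E(t)}\gtrsim t^{1/3}$. If $\epsilon=-1$, then for every solution on $(0,+\infty)$ with $|a|\ge1/\sqrt2$, the norm $\|u(t)\|_{\E(t)}$ is unbounded both on $(0,1]$ and on $[1,+\infty)$.
\end{thm}

A defocusing self-similar solution $\sqrt2(3t)^{-1/3}V((3t)^{-1/3}x)$ satisfies the Painlev\'e equation $V''=yV+2V^3-a/\sqrt2$. So $|a|<1/\sqrt2$ is the range in which Dai and Hu \cite{DH} proved that the Ablowitz-Segur solutions have no real poles. We do not decide whether all defocusing solutions with $|a|<1/\sqrt2$ stay bounded as $t\to+\infty$.

\subsection{Outline of the proofs, comments and complementary results}

We work in physical space. The starting point is Kato's identity \cite{Kato83} for the localized mass, with a cut-off moving along the rays $x/t=\text{const}$. Its leading term has a sign, which is used in \cite{CCV20} and restricts the argument to forward times. For functions in $\E$, this term cancels against the motion of the cut-off, up to an error controlled by $Lu$. This gives uniqueness in both directions, and more.

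\begin{prop}\label{prop:L2}
Let $u,u^\sharp$ be solutions on a compact interval $I$, and let $t_0\in I$. If $u(t_0)-u^\sharp(t_0)\in L^2$, then $\|u(t)-u^\sharp(t)\|_{L^2}\le C\|u(t_0)-u^\sharp(t_0)\|_{L^2}$ for $t\in I$. The constant depends only on $I$ and on the $\E$ norms of $u,u^\sharp$ on $I$.
\end{prop}

The main difficulty is the a priori bound for large data. As in \cite{HN99,HN01,CCV20}, we estimate $v=f-3\epsilon tu^3$ in $L^2$. The usual energy inequality for $v$ is superlinear. We replace it by an exact identity (Section \ref{sec:4}), which is a counterpart of the pseudo-conformal law for the cubic Schr\"odinger equation. It contains $t\int u^2u_x^2\,dx$, which is infinite for self-similar solutions. We show in Section \ref{sec:5} that the \emph{variation} of this quantity is at most a small multiple of the square of a time-weighted norm of $f$ and $u^3$. The reason is that the quantity can only change if mass moves across the rays, and $f$ controls this motion. A covering argument handles the places where mass concentrates.

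For the cubic Schr\"odinger equation, a renormalized energy around self-similar solutions was used by Banica and Vega \cite{BV08}. The closest analogue of our bound that we know is the recent theorem of Athanassoulis \cite{Ath} on the focusing Gross-Pitaevskii equation in the Zhidkov space, which also combines mass transfer and energy. Localization along rays for \eqref{mkdv} appears in \cite{HaGr16}.

The Lipschitz bound (Section \ref{sec:6}) rests on a weighted local smoothing estimate. It shows that the term $u^2v_x$ is perturbative, even though $u$ need not lie in $L^4_xL^\infty_t$. Theorem \ref{th2} is proved in Section \ref{sec:7}.

\section{Preliminary estimates}\label{sec:3}

Define
\[ \mu(u)=\sup_{y\in\R}\|u\|_{L^2(I(y,\jap y^{1/2}))}. \]
A dilation of $x$ by a bounded factor changes $\mu$ by a bounded factor. The pointwise bounds in the next lemma are from \cite{CCV20}. We include their proof because it also gives the new characterization \eqref{equiv} of the norm.

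\begin{lem}[Decay estimates]\label{lem:decay}
Let $u\in\E(t)$ and $y=t^{-1/3}x$. Then
\begin{align}
t^{1/3}\jap y^{1/4}|u(x)|+t^{2/3}\jap y^{-1/4}|u_x(x)|&\lesssim\|u\|_{\E(t)}\quad\text{for }x\in\R,\label{dec1}\\
t^{1/3}\jap y^{3/4}|u(x)|+t^{2/3}|u_x(x)|&\lesssim\|u\|_{\E(t)}\quad\text{for }x\ge0.\label{dec2}
\end{align}
For $t\in[1/T,T]$, with constants depending on $T$,
\begin{equation}\label{equiv}
\|u\|_{\E(t)}\simeq\|f\|_{L^2}+\mu(u).
\end{equation}
\end{lem}

\begin{proof}
By scaling we take $t=1$. Let $\Phi=xp+p^3$. Put $k=\sqrt{-x/3}$ if $x\le-3$, and $k=0^+$ otherwise. For $j=0,1$, an integration by parts gives
\[ \partial_x^ju(x)=\frac1\pi\Re\Big(\tilde u(k)\int_0^\infty(ip)^je^{i\Phi}dp+\int_0^\infty H_j(q)\,\partial_p\tilde u(q)\,dq\Big), \]
where $H_j(q)=\int_q^\infty(ip)^je^{i\Phi}dp$ for $q>k$ and $H_j(q)=-\int_0^q(ip)^je^{i\Phi}dp$ for $q<k$. The improper integrals converge locally uniformly in $x$.

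The function $p^j/\Phi'$ is piecewise monotone, so van der Corput's lemma applies. For $x>-3$ it gives $|H_j(q)|\lesssim(\jap x+q^2)^{j/2-1}$, which proves \eqref{dec2} and \eqref{dec1} in this region. For $x\le-3$ it gives
\[ |H_j(q)|\lesssim\frac{k^{j-1}}{k^{-1/2}+|q-k|},\qquad\text{hence}\qquad\|H_j\|_{L^2}\lesssim k^{j-3/4}. \]
By stationary phase, $\int_0^\infty p^je^{i\Phi}dp=k^j\big(\sqrt{\pi/3k}\,e^{i(\pi/4-2k^3)}+O(k^{-2})\big)$. This completes the proof of \eqref{dec1}, which implies $\mu(u)\lesssim\|u\|_{\E(1)}$. It also shows that
\[ u(-3k^2)=(3\pi k)^{-1/2}\Re\big(\tilde u(k)e^{i(\pi/4-2k^3)}\big)+O\big(k^{-2}|\tilde u(k)|+k^{-3/4}\|f\|_{L^2}\big). \]
The profile $\tilde u$ varies by $O(\|f\|_{L^2})$ on unit intervals of $(0,+\infty)$. Take the $L^2(k\,dk)$ norm of the last identity on $[k_1,k_1+1]$. For $k_1$ larger than an absolute constant, we get $|\tilde u(k_1)|\lesssim\mu(u)+\|f\|_{L^2}$. The bound on the variation of $\tilde u$ extends this to all $k_1>0$.
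\end{proof}

By \eqref{af} and \eqref{dec1}, a solution belongs to $L^\infty_{\loc}H^2_{\loc}$ and its time derivative to $L^\infty_{\loc}H^{-1}_{\loc}$. This is enough for the next identity.

\begin{lem}[Mass along rays]\label{lem:mass}
Let $z_t+z_{xxx}=F$ with $z\in L^\infty_{\loc}H^2_{\loc}$ and $F\in L^\infty_{\loc}L^2_{\loc}$. If $\phi$ is a smooth compactly supported function of $x/t$, then
\begin{equation}\label{mass}
\frac d{dt}\int\phi z^2=-\frac1t\int\phi_x\,z\,Lz-\frac12\int\phi_{xxx}z^2+2\int\phi zF.
\end{equation}
If $J\subset[1/T,T]$ is an interval on which $\|z(t)\|_{\E(t)}\le A$ and $|F|\le A\jap x^{-1/4}$, then, with a constant depending on $T$,
\begin{equation}\label{mu}
\forall t,t_0\in J,\qquad\mu(z(t))\lesssim\mu(z(t_0))+|J|^{1/2}A.
\end{equation}
\end{lem}

\begin{proof}
Kato's identity reads
\[ \frac d{dt}\int\phi z^2=\int(\phi_t+\phi_{xxx})z^2-3\int\phi_xz_x^2+2\int\phi zF. \]
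Insert $\phi_t=-x\phi_x/t$ and $\int\phi_xz_x^2=-\int\phi_xzz_{xx}+\frac12\int\phi_{xxx}z^2$ to get \eqref{mass}.

For \eqref{mu}, take $\phi=\chi^2\big((x/t-y)/\jap y^{1/2}\big)$. On its support, the $L^2$ norms of $z$, $F$ and $\phi_xLz$ are $O(A)$. So the right-hand side of \eqref{mass} is $O(A^2)$, uniformly in $y$. Since $\mu(z)^2\simeq\sup_y\int\phi z^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $z=u-u^\sharp$ and $b=u^2+uu^\sharp+(u^\sharp)^2$, so that $F=-\epsilon(bz)_x$. By \eqref{dec1}, $|z|\lesssim\jap x^{-1/4}$, $|b|\lesssim\jap x^{-1/2}$ and $|b_x|\lesssim1$. Take $\phi=\chi^2(x/(Rt))$ with $R\ge1$. Then
\[ 2\int\phi zF=\epsilon\int(b\phi_x-b_x\phi)z^2,\qquad\int(|b\phi_x|+|\phi_{xxx}|)z^2\lesssim R^{-1}. \]
By \eqref{af}, $|\int\phi_xzLz|\lesssim R^{-1/2}(\int\phi z^2)^{1/2}$. Hence
\[ \Big|\frac d{dt}\int\phi z^2\Big|\lesssim\int\phi z^2+\frac1R. \]
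Apply Gronwall's lemma, in either direction of time, and let $R\to+\infty$.
\end{proof}

For the last lemma of this section, let $\|b\|_\star=\|\jap x^{1/2}b\|_{L^\infty}+\|b_x\|_{L^\infty}$.

\begin{lem}[Weighted local smoothing]\label{lem:smooth}
There is a norm $\|\cdot\|_{\mathcal X}\lesssim\|\cdot\|_{H^1}$ with the following property. Let $J$ be an interval with $|J|\le1$, let $t_0\in J$, and set
\[ \|y\|_{Z(J)}=\|y\|_{L^\infty(J,L^2)}+|J|^{-1/12}\|y\|_{L^3(J,\mathcal X)}. \]
Then $\|\G(t-t_0)y_0\|_{Z(J)}\lesssim\|y_0\|_{L^2}$ and, for $b,y\in\mathscr C(J,H^\infty)$,
\[ \Big\|\int_{t_0}^t\G(t-t')(b\,y_x)(t')\,dt'\Big\|_{Z(J)}\lesssim|J|^{1/2}\sup_J\|b\|_\star\,\|y\|_{Z(J)}. \]
\end{lem}

\begin{proof}
Let $R,\lambda,\nu$ range over $\{1,2,4,\dots\}$, and let $y=\sum y_\lambda$ be an inhomogeneous Littlewood-Paley decomposition. With $\Omega_R=\{R/2\le\jap x\le2R\}$, set
\begin{gather*}
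e_{R,\lambda}(y)=\|y_\lambda\|_{L^2(\Omega_R)}+\lambda^{-1}\|\partial_xy_\lambda\|_{L^2(\Omega_R)},\\
e_R(y)=\|y\|_{L^2(\Omega_R)}+\sum_\lambda(\lambda^2/R)^{1/4}e_{R,\lambda}(y),\qquad\|y\|_{\mathcal X}^2=\sum_Re_R(y)^2.
\end{gather*}

\emph{Step 1. Free evolution.} We use the smoothing estimate $\|\partial_x\G(t)y\|_{L^\infty_xL^2_t}\lesssim\|y\|_{L^2}$ (see \cite{KPV93}). With $\theta=R^{1/2}/\lambda$, it gives $\|e_{R,\lambda}(\G(t)y)\|_{L^2(J)}\lesssim\theta\|y_\lambda\|_{L^2}$; the case $\lambda=1$ is trivial. Also $e_{R,\lambda}(\G(t)y)\lesssim\|y_\lambda\|_{L^2}$ for each $t$. Therefore
\[ (\lambda^2/R)^{1/4}\|e_{R,\lambda}(\G(t)y)\|_{L^3(J)}\lesssim\min(\theta^{1/6},|J|^{1/3}\theta^{-1/2})\|y_\lambda\|_{L^2}. \]
The sum of this minimum, in $R$ or in $\lambda$, is $O(|J|^{1/12})$. Minkowski's inequality and Schur's test give the first claim.

\emph{Step 2. A bilinear bound.} We claim that $|\int b\,y_xz|\lesssim\|b\|_\star\|y\|_{\mathcal X}\|z\|_{\mathcal X}$. Assume $\|b\|_\star=1$ and write $b=\sum b_R$, with $b_R$ supported in $\Omega_R$, $|b_R|\lesssim R^{-1/2}$ and $|b_R'|\lesssim1$. Fix $R$ and split $y=y^{\rm lo}+y^{\rm hi}$ according to whether $\lambda^2\le R$ or not. In $L^2(\Omega_R)$, the functions $y^{\rm lo}$, $y^{\rm hi}$ and $R^{-1/2}y^{\rm lo}_x$ have norm $O(e_R(y))$, and the same holds for $z$. So $\int b_Ry^{\rm lo}_xz$ is $O(e_R(y)e_R(z))$, and so is $\int b_Ry^{\rm hi}_xz^{\rm lo}$ after an integration by parts. If $\lambda^2,\nu^2>R$, we integrate by parts when $\lambda>\nu$, and find
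\[ \Big|\int b_R\,\partial_xy_\lambda\,z_\nu\Big|\lesssim R^{-1/2}\min(\lambda,\nu)\,e_{R,\lambda}(y)e_{R,\nu}(z). \]
As $\min(\lambda,\nu)\le(\lambda\nu)^{1/2}$, these terms also add up to $O(e_R(y)e_R(z))$. Summing in $R$ proves the claim.

\emph{Step 3. Conclusion.} By Step 1 and duality, $F\mapsto\int_J\G(t-t')F(t')dt'$ maps $L^{3/2}(J,\mathcal X')$ to $Z(J)$ with norm $O(|J|^{1/12})$. The Christ-Kiselev lemma \cite{CK01} states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$, keeps a comparable norm when the integration is restricted to $t'<t$ or to $t'>t$. So the same bound holds for $\int_{t_0}^t$. Finally, Step 2 and H\"older's inequality give $\|by_x\|_{L^{3/2}(J,\mathcal X')}\lesssim|J|^{5/12}\sup_J\|b\|_\star\|y\|_{Z(J)}$.
\end{proof}

\section{Regular solutions and an energy identity}\label{sec:4}

We call a solution \emph{regular} if $u$ and $xu-a$ belong to $\mathscr C^1(\R,H^\infty)$ for some constant $a$. Then $\tilde u(t)\in H^1((0,+\infty))$, so $u(t)\in\E(t)$ for all $t>0$, and $a$ is the constant in \eqref{af}.

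\begin{lem}\label{lem:reg}
If $u_1\in\E(1)$ and $\hat u_1$ has compact support, there is a regular solution with $u(1)=u_1$.
\end{lem}

\begin{proof}
Both $u_1$ and $xu_1-a=f+3u_1''$ lie in $H^\infty$. For data in $H^\infty$, \eqref{mkdv} has a global solution $u\in\mathscr C^1(\R,H^\infty)$ \cite{Kato83,KPV93}. The function $y=xu-a$ solves
\[ y_t+y_{xxx}+3\epsilon uu_x\,y=3u_{xx}-3\epsilon a\,uu_x. \]
By Picard iteration, this linear equation has a solution $y^*\in\mathscr C^1(\R,H^\infty)$ with $y^*(1)=y(1)$. The difference $y-y^*$ is continuous with values in $\jap xL^2$, hence in the dual of $H^2\cap\jap x^{-1}L^2$. Both $\G(t)$ and multiplication by $uu_x$ are bounded on $H^2\cap\jap x^{-1}L^2$, locally uniformly in $t$. Duhamel's formula and Gronwall's lemma in the dual space give $y=y^*$.
\end{proof}

For a regular solution, define $v=f-3\epsilon tu^3$ and
\[ P=\int u^2u_x^2,\qquad S=\int u^6,\qquad Y=\int u^3,\qquad\Pi(t)=tP(t)-P(1). \]

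\begin{lem}[Energy identity]\label{lem:energy}
A regular solution satisfies
\begin{equation}\label{eqv}
v_t+v_{xxx}+3\epsilon u^2v_x=0
\end{equation}
and
\begin{equation}\label{energy}
\frac d{dt}\Big(\|v\|_{L^2}^2+3\epsilon t\int u^3v+\frac92t^2S-18\epsilon t\Pi-3\epsilon atY\Big)=3tS-18\epsilon\Pi-2\epsilon aY.
\end{equation}
\end{lem}

\begin{proof}
Let $g=u_{xx}+\epsilon u^3$, so that $u_t=-g_x$ and $v=xu-a-3tg$. The operator $\partial_t+\partial_x^3+3\epsilon u^2\partial_x$ annihilates $g$ and sends $xu$ to $3g$. This gives \eqref{eqv}, and hence $\frac d{dt}\|v\|_{L^2}^2=6\epsilon\int uu_xv^2$.

Let $X=\int xu^4$. Integrations by parts give $\int u^3g=\epsilon S-3P$ and
\begin{align*}
Y'&=6\int uu_xg,&X'&=4\int u^3g+12\int xu^2u_xg,\\
S'&=-60\int u^3u_x^3,&P'&=-6\int uu_xg^2-30\epsilon\int u^3u_x^3.
\end{align*}
The last two formulas amount to the classical $H^2$ conservation law \cite{MGK68}. It follows that
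\begin{align*}
\int uu_x(xu-a)^2&=-\tfrac12X+\tfrac23aY,\\
\int uu_x(xu-a)g&=\tfrac1{12}X'+P-\tfrac\epsilon3S-\tfrac a6Y',\\
\int uu_xg^2&=-\tfrac16P'+\tfrac\epsilon{12}S'.
\end{align*}
Expanding $v^2$, we obtain
\[ \frac d{dt}\|v\|_{L^2}^2=-3\epsilon(tX)'-36\epsilon tP-9\epsilon t^2P'+12tS+\frac92t^2S'+\epsilon a(4Y+6tY'). \]
The definition of $v$ gives $X=\int u^3v-9tP+3\epsilon tS+aY$. Substituting this, we find
\[ \frac d{dt}\|v\|_{L^2}^2=18\epsilon t\Pi'-3\epsilon\Big(t\int u^3v\Big)'-6tS-\frac92t^2S'+\epsilon a(Y+3tY'), \]
which is \eqref{energy}.
\end{proof}

\section{A priori bounds for large data}\label{sec:5}

We estimate the scale invariant quantity
\[ m(t)=t^{-1/6}\|f(t)\|_{L^2}+t^{5/6}\|u(t)\|_{L^6}^3. \]
In this section $K\ge1$ is fixed, and \emph{implicit constants depend only on $K$}. We take $\eta>0$ small in terms of $K$, we set
\[ \delta=\eta^{13}, \]
and we take $N_0$ large in terms of $K$ and $\eta$.

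The next proposition is the heart of the paper. It is normalized so that the data are given at a time $\tau$ and the conclusion holds at time $1$.

\begin{prop}\label{prop:key}
Let $u$ be a regular solution, and let $\tau>0$ be such that $\|u(\tau)\|_{\E(\tau)}\le K$. Let $J$ be the segment with endpoints $\tau$ and $1$. Assume that
\begin{equation}\label{hyp}
N\ge N_0\,\ell(\tau)^{1/\delta}\qquad\text{and}\qquad m(t)\le N\ell(t)^{-1/\delta}\quad\text{for }t\in J.
\end{equation}
Then
\[ |P(1)-\tau P(\tau)|+S(1)+|Y(1)|\lesssim\eta^{1/2}N^2\qquad\text{and}\qquad\|u(1)\|_{\E(1)}\lesssim N. \]
\end{prop}

\begin{proof}
Write $\ell=\ell(t)$ and $\ell_*=\ell(\tau)$, and set
\[ R_0=(\eta N)^{4/5},\qquad s_0=(\eta N)^{3/5}. \]
Below, $C$ in an exponent is an absolute constant. By \eqref{hyp} and the choice of $\eta$ and $N_0$,
\[ (\ell_*/\delta)^C\le N^{1/100},\qquad s_0\ge N^{1/2},\qquad\int_0^\infty\ell^{C-1/\delta}dt\lesssim\delta. \]
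We use these facts, and $|a|\le K$, without comment.

\medskip
\emph{Step 1. Mass on half-lines.} We claim that
\begin{equation}\label{half}
\forall t\in J,\ \forall R\ge R_0,\qquad\int_{-Rt}^{+\infty}u(t,x)^2dx\lesssim R^{1/2}.
\end{equation}
Let $\phi$ be a fixed nonnegative smooth function of $x/(Rt)$, equal to $0$ for $x\le-2Rt$ and to $1$ for $x\ge-Rt$. Since $u$ is regular, \eqref{mass} applies, and
\[ Q^2:=\sup_{t\in J,\,R\ge R_0}R^{-1/2}\int\phi u^2<+\infty. \]
Here $2\int\phi uF=\frac32\epsilon\int\phi_xu^4$. On the support of $\phi_x$, the $L^2$ norm of $u$ is $O(QR^{1/4})$. Hence
\[ R^{-1/2}\Big|\frac d{dt}\int\phi u^2\Big|\lesssim\ell^3\big(QR^{-5/4}m(t)+QR^{-3/4}+Q^2R^{-3}\big). \]
At time $\tau$, \eqref{dec1} and \eqref{dec2} give $\int\phi u^2\lesssim R^{1/2}+\tau^{-1/3}\lesssim R^{1/2}$. Integrating over $J$,
\[ Q^2\lesssim1+Q\big(\delta/\eta+\ell_*^4R_0^{-3/4}\big)+Q^2\ell_*^4R_0^{-3}. \]
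So $Q\lesssim1$.

\medskip
\emph{Step 2. The inner region at time $1$.} For $x\ne0$ and $t\in J$, define
\[ w=u-\frac ax,\qquad h=Lw=f+\frac{6ta}{x^3}. \]
In this step $t=1$ and $\Omega=(-20R_0,+\infty)$. By \eqref{half}, $\|u\|_{L^2(\Omega)}\lesssim(\eta N)^{1/5}$. From $3u_{xx}=xu-a-f$ we get $\|u_{xx}\|_{L^2((-20R_0,1))}\lesssim R_0^{5/4}+N\lesssim N$. In particular $|w|+|w_x|\lesssim N$ at $x=1$. Multiply $xw-3w_{xx}=h$ by $-w_{xx}$ and integrate over $(1,+\infty)$:
\[ \int_1^\infty(3w_{xx}^2+xw_x^2)=-\int_1^\infty hw_{xx}+\Big(\frac12w^2-ww_x\Big)\Big|_{x=1}. \]
Thus $\|u_{xx}\|_{L^2(\Omega)}\lesssim N$. On a half-line, $\|u_x\|_{L^2}^2\lesssim\|u\|_{L^2}\|u_{xx}\|_{L^2}$ and $\|u\|_{L^\infty}^2\lesssim\|u\|_{L^2}\|u_x\|_{L^2}$. Therefore
\begin{equation}\label{core}
\int_\Omega u^2u_x^2\lesssim\eta^{1/2}N^2,\qquad\int_\Omega u^6\lesssim\eta N^2,\qquad\int_\Omega|u|^3\lesssim N^{4/5}.
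\end{equation}

\medskip
\emph{Step 3. The envelope.} We label the rays on the left by $s\ge s_0/2$, where
\[ x=-3ts^{4/3},\qquad|dx|=4ts^{1/3}ds. \]
From now on, functions are expressed in the variables $(t,s)$, and integrals and norms are in $ds$ unless $dx$ is written. Define
\[ \alpha=t^{1/2}s^{1/3}w,\qquad\beta=-t^{1/2}s^{-1/3}w_x,\qquad B=\alpha+i\beta. \]
The equation $Lw=h$ becomes
\begin{equation}\label{ode}
B_s=-4itsB+\frac{\overline B}{3s}-\frac43it^{1/2}h.
\end{equation}
In particular $(\alpha\beta)_s=4ts(\beta^2-\alpha^2)-\frac43t^{1/2}\alpha h$. Let $\varphi=\varphi(s)$ be a test function. Integrating by parts, we get
\begin{equation}\label{E1}
\Big|\int\varphi\,(|B|^2-2\alpha^2)\Big|\lesssim\ell\int\frac{|\alpha|}s\Big(|\varphi||h|+\Big(|\varphi'|+\frac{|\varphi|}s\Big)|B|\Big).
\end{equation}
In the same way, for $j\ne l$ and $j+l\le4$,
\begin{equation}\label{E2}
\Big|\int\varphi\,B^j\overline B{}^{\,l}\Big|\lesssim\ell\int\frac{|B|^{j+l-1}}s\Big(|\varphi||h|+\Big(|\varphi'|+\frac{|\varphi|}s\Big)|B|\Big).
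\end{equation}

Next we express the transport of mass. With $q=a/x$, we have $w_t+w_{xxx}=-\epsilon(u^3)_x-q_{xxx}$ and
\[ w(u^3)_x=\big(\tfrac34w^4+2qw^3+\tfrac32q^2w^2\big)_x+(u^3-q^3)q_x. \]
So \eqref{mass} gives, for $\phi$ supported in $x<0$,
\[ \Big|\frac d{dt}\int\phi w^2dx\Big|\lesssim\int\Big(|\phi_x|+\frac{|\phi|}{|x|}\Big)|w|\Big(\frac{|h|}t+|w|^3+|x|^{-3}\Big)dx+\int|\phi_{xxx}|w^2dx. \]
Take $\phi=s^{1/3}\varphi(s)$. Then $\int\phi w^2dx=4\int\varphi\alpha^2$ and
\[ |\phi_x|+\frac{|\phi|}{|x|}\lesssim\frac1t\Big(|\varphi'|+\frac{|\varphi|}s\Big),\qquad|\phi_{xxx}|\lesssim t^{-3}s^{-2/3}\sum_{j=0}^3s^{j-3}|\varphi^{(j)}|. \]
We conclude that
\begin{equation}\label{E3}
\Big|\frac d{dt}\int\varphi\alpha^2\Big|\lesssim\int\Big(\frac{|\varphi|}s+|\varphi'|+\delta|\varphi''|+\delta|\varphi'''|\Big)|\alpha|\,\Gamma,
\end{equation}
where
\[ \Gamma=\ell^4\Big(|h|+|w|^3+\frac{1+|\alpha|}{\delta s}\Big). \]
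Since $u$ is regular, \eqref{E1}--\eqref{E3} extend by truncation to the functions $\varphi=O(s^{1/3})$ used in Steps 7 and 8.

\medskip
\emph{Step 4. First bounds on the envelope.} Let
\[ \|g\|_*^2=\int_{s_0}^\infty|g|^2s^{1/3}ds,\qquad\chi_{c,r}(s)=\chi\Big(\frac{s-c}r\Big). \]
By \eqref{half}, $\int_{I(c,c/2)}\alpha^2\lesssim c$ for $c\ge s_0$ and $t\in J$. Hence $\|\alpha/s\|_*\lesssim1$. Also $\|h\|_*+\|w^3\|_*\lesssim\ell^2m(t)+1$. By \eqref{hyp},
\begin{equation}\label{Gamma}
\|\Gamma(t)\|_*\lesssim N\omega(t),\qquad\text{where }\omega=\ell^{6-1/\delta}\text{ and }\int_J\omega\,dt\lesssim\delta.
\end{equation}
At time $\tau$, the assumption on the data and \eqref{dec1} give
\begin{equation}\label{init}
|B(\tau,s)|\lesssim1,\qquad\|h(\tau)\|_*\lesssim\ell_*.
\end{equation}
At time $1$, for $c\ge s_0$, we have $\|h\|_{L^2(I(c,c/2))}\lesssim Nc^{-1/6}\le c^{3/2}/\eta$. Then \eqref{E1} with $\varphi=\chi_{c,c/2}^2$ gives $\int_{I(c,c/4)}|B|^2\lesssim c/\eta$. By \eqref{ode}, $|\partial_s|B||\lesssim|h|+|B|/s$, so
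\[ |B(1,c)|^2\lesssim\eta^{-1}+(c/\eta)^{1/2}c^{3/2}/\eta. \]
Consequently,
\begin{equation}\label{crude}
|B(1,s)|\lesssim s/\eta\quad\text{for }s\ge s_0,\qquad\|B(1)/s\|_*\lesssim1.
\end{equation}

We gather all the error terms into one function of $s$:
\[ \gamma^2=\frac1\delta\int_J\frac{\Gamma^2}{\omega}\,dt+\sum_{t\in\{\tau,1\}}\ell(t)^2\Big(|h(t)|+\frac{|B(t)|}{\delta s}\Big)^2. \]
By \eqref{Gamma}--\eqref{crude},
\begin{equation}\label{gamma}
\|\gamma\|_*\lesssim N.
\end{equation}
Write $\gamma_{c,r}=\|\gamma\|_{L^2(I(c,r))}$. The Cauchy-Schwarz inequality gives $\int_J\|\Gamma\|_{L^2(I(c,r))}dt\lesssim\delta\gamma_{c,r}$.

Now let $c\ge2s_0$ and $\delta^{1/2}\le r\le c/2$. For $\varphi=\chi_{c,r}^2$, the bracket in \eqref{E3} is $O(\chi_{c,r}/r)$. Hence
\begin{equation}\label{T1}
\big|\|\chi_{c,r}\alpha(t)\|_{L^2}-\|\chi_{c,r}\alpha(\tau)\|_{L^2}\big|\lesssim\frac\delta r\gamma_{c,r}\qquad\text{for all }t\in J.
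\end{equation}
At the two times $t=\tau$ and $t=1$, \eqref{E1} and \eqref{ode} give
\begin{gather}
\big|\|\chi_{c,r}B\|_{L^2}^2-2\|\chi_{c,r}\alpha\|_{L^2}^2\big|\lesssim\Big(\frac1c+\frac\delta r\Big)\gamma_{c,r}\|\chi_{c,r}\alpha\|_{L^2},\label{T2}\\
\big|\partial_s|B|\big|\lesssim\gamma.\label{T3}
\end{gather}

\medskip
\emph{Step 5. Variation of the amplitude in $L^2$.} Let $d=|B(1)|-|B(\tau)|$, and take $r=\delta^{1/2}$. For $t\in\{\tau,1\}$, \eqref{T2} shows that $\|\chi_{c,r}B\|_{L^2}$ differs from $\sqrt2\|\chi_{c,r}\alpha\|_{L^2}$ by $O(r\gamma_{c,r})$. By \eqref{T3}, it differs from $|B(t,c)|\,\|\chi_{c,r}\|_{L^2}$ by $O(r\gamma_{c,r})$ as well. Together with \eqref{T1}, this gives
\begin{equation}\label{point}
\forall c\ge2s_0,\qquad d(c)^2\lesssim\delta^{1/2}\,\gamma_{c,\delta^{1/2}}^2.
\end{equation}
Integrating in $c$ and using \eqref{gamma},
\begin{equation}\label{d2}
\int_{2s_0}^\infty d^2s^{1/3}\lesssim\delta N^2.
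\end{equation}
It also follows that $|B(1,s)|\lesssim N$ for $s\ge2s_0$, so that $|u(1,x)|\lesssim N|x|^{-1/4}$ outside $\Omega$. With \eqref{half}, this gives $\mu(u(1))\lesssim N$. By \eqref{equiv}, $\|u(1)\|_{\E(1)}\lesssim N$, which is the second claim of the proposition.

\medskip
\emph{Step 6. Variation of the amplitude in $L^4$.} We show that
\begin{equation}\label{d4}
\int_{2s_0}^\infty d^4s^{1/3}\lesssim\eta^3N^2.
\end{equation}
Call $c\ge2s_0$ \emph{heavy} if the inequality
\begin{equation}\label{heavy}
\delta^2\gamma_{c,r}^2\ge r^3
\end{equation}
holds for $r=\delta^{1/2}$. At the other points, \eqref{point} gives $|d|\lesssim1$, so their contribution is controlled by \eqref{d2}.

Let $c$ be heavy, and let $r=r(c)\ge\delta^{1/2}$ be the largest $r\le c/2$ satisfying \eqref{heavy}. By \eqref{gamma},
\[ r^3\lesssim\delta^2N^2c^{-1/3}\le(\delta/\eta)^2c^3. \]
So the radii $r(c)$ are bounded, and $r\lesssim\eta^8c$. In particular $10r\le c/2$, and the maximality of $r$ gives $\gamma_{c,10r}\lesssim r^{3/2}/\delta$. By \eqref{init} and \eqref{T1}, $\|\chi_{c,10r}\alpha(1)\|_{L^2}\lesssim r^{1/2}$. Then \eqref{T2} and \eqref{T3} give, in turn,
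\begin{gather*}
\int_{I(c,5r)}|B(1)|^2\lesssim r\Big(1+\frac r{c\delta}\Big)\lesssim\eta^{-5}r,\\
\sup_{I(c,5r)}|B(1)|^2\lesssim\eta^{-5}+(\eta^{-5}r)^{1/2}\frac{r^{3/2}}\delta\lesssim\eta^{-5}\frac{r^2}\delta.
\end{gather*}
Using $r^2\ge\delta$ and \eqref{heavy}, we obtain
\[ \int_{I(c,5r)}\big(1+|B(1)|^4\big)\lesssim\eta^{-10}\frac{r^3}\delta\le\eta^{-10}\delta\,\gamma_{c,r}^2=\eta^3\gamma_{c,r}^2. \]
By Vitali's lemma, there are disjoint intervals $I(c_j,r(c_j))$ whose five-fold dilates cover the heavy points. Multiply the last bound by $c_j^{1/3}$, sum over $j$, and use \eqref{gamma}. This proves \eqref{d4}.

Since $|d|\lesssim s/\eta$ by \eqref{crude}, we deduce that
\begin{equation}\label{Sigma}
\Sigma:=\int_{2s_0}^\infty\big(1+|B(1)|\big)^6s^{-5/3}\lesssim1+\eta^{-2}\int_{2s_0}^\infty d^4s^{1/3}\lesssim\eta N^2.
\end{equation}

\medskip
\emph{Step 7. Removing the oscillations.} Let $\psi(s)$ be a smooth cut-off with values in $[0,1]$, equal to $0$ for $s\le3s_0$ and to $1$ for $s\ge4s_0$, with $|\psi^{(j)}|\lesssim s^{-j}$. We set $\psi=0$ for $x\ge0$. We have
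\[ u=t^{-1/2}s^{-1/3}\Big(\alpha-\frac a{3t^{1/2}s}\Big),\qquad u_x=-t^{-1/2}s^{1/3}\Big(\beta+\frac a{9t^{3/2}s^3}\Big). \]
Since $4\alpha^2\beta^2=\frac12(|B|^4-\Re B^4)$, it follows that
\begin{align*}
tu^2u_x^2\,|dx|&=\Big(\frac{s^{1/3}}2\big(|B|^4-\Re B^4\big)-\frac{8a}{3t^{1/2}}s^{-2/3}\alpha\beta^2+\mathcal R_1\Big)ds,\\
u^3\,|dx|&=\big(4t^{-1/2}s^{-2/3}\alpha^3+\mathcal R_2\big)ds,
\end{align*}
with $|\mathcal R_1|+|\mathcal R_2|\lesssim\ell^Cs^{-5/3}(1+|B|)^3$.

The terms $\Re B^4$, $\alpha\beta^2$ and $\alpha^3$ are combinations of monomials $B^j\overline B{}^{\,l}$ with $j\ne l$. Multiply by $\psi$, integrate, and apply \eqref{E2}. These terms and the remainders contribute at most a constant times
\[ \ell^C\int_{3s_0}^\infty\Big(s^{-2/3}(1+|B|)^3|h|+s^{-5/3}(1+|B|)^4\Big). \]
At $t=1$ this is $O(N\Sigma^{1/2}+\Sigma)=O(\eta^{1/2}N^2)$. At $t=\tau$ it is $O(\ell_*^C)$, by \eqref{init}. At $t=1$ we also have $\int\psi u^6dx\lesssim\Sigma$.

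It remains to treat the region where $\psi\ne1$. At $t=1$ it lies in $\Omega$, and \eqref{core} applies. At $t=\tau$, \eqref{dec1} and \eqref{dec2} give $\tau\int(1-\psi)u^2u_x^2dx\lesssim R_0+\ell_*\lesssim N$. Altogether, $S(1)+|Y(1)|\lesssim\eta^{1/2}N^2$ and
\begin{equation}\label{red}
P(1)-\tau P(\tau)=\frac12\int\psi s^{1/3}\big(|B(1)|^4-|B(\tau)|^4\big)+O(\eta^{1/2}N^2).
\end{equation}

\medskip
\emph{Step 8. The resonant term.} Let $\rho=|B(\tau)|^2$ and $\sigma=|B(1)|^2-\rho$. Let $b$ be the convolution of $\rho$ with a fixed smooth function of integral $1$ supported in $(-1,1)$, and set $\varphi=\psi s^{1/3}b$. The integral in \eqref{red} equals
\begin{equation}\label{three}
\int\psi s^{1/3}\sigma^2+2\int\psi s^{1/3}(\rho-b)\sigma+2\int\varphi\sigma.
\end{equation}
As $\sigma^2\lesssim d^2+d^4$, the first term is $O(\eta^3N^2)$.

Let $D=|\rho'|+1/s$. For $s\ge3s_0$ put $\kappa(s)=\|D\|_{L^2(I(s,1))}$, and put $\kappa=0$ elsewhere. By \eqref{ode} and \eqref{init}, $\|\kappa\|_*\lesssim\|D\|_*\lesssim\ell_*^2$. Moreover, on the support of $\psi$,
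\[ |\rho-b|\lesssim\kappa,\qquad|\varphi|\lesssim s^{1/3},\qquad\frac{|\varphi|}s+|\varphi'|+|\varphi''|+|\varphi'''|\lesssim s^{1/3}\kappa. \]
So the second term of \eqref{three} is $O(\ell_*^2N)$.

In the third term we replace $|B|^2$ by $2\alpha^2$. By \eqref{E1}, the error is $O((N+\ell_*^2)\Sigma^{1/2})$ at time $1$ and $O(\ell_*^C)$ at time $\tau$. Then \eqref{E3} and \eqref{Gamma} give
\[ \Big|\int\varphi\,\big(\alpha(1)^2-\alpha(\tau)^2\big)\Big|\lesssim\delta N\sup_{t\in J}\|\kappa\alpha(t)\|_*. \]
Finally, by Fubini's theorem, \eqref{T1} with $r=2$, and \eqref{gamma},
\[ \|\kappa\alpha(t)\|_*^2\lesssim\|D\|_*^2\sup_{c\ge2s_0}\|\alpha(t)\|_{L^2(I(c,1))}^2\lesssim\ell_*^4\big(1+N^2s_0^{-1/3}\big)\lesssim N^2. \]
Hence \eqref{three} is $O(\eta^{1/2}N^2)$, and \eqref{red} finishes the proof.
\end{proof}

\begin{prop}[Polynomial bound]\label{prop:apriori}
Every regular solution with $\|u(1)\|_{\E(1)}\le K$ satisfies $\|u(t)\|_{\E(t)}\lesssim N_0\,\ell(t)^{1/\delta}$ for all $t>0$.
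\end{prop}

\begin{proof}
Fix $T>1$ and let
\[ M=\max\Big(N_0,\ \sup_{1/T\le t\le T}m(t)\ell(t)^{-1/\delta}\Big)<+\infty. \]
For $\lambda\in[1/T,T]$, apply Proposition \ref{prop:key} to $u_\lambda$, with $\tau=1/\lambda$ and $N=M\ell(\lambda)^{1/\delta}$. Hypothesis \eqref{hyp} holds because $\ell(\lambda t)\ell(t)=\ell(\lambda)$ for $t$ between $1/\lambda$ and $1$. Undoing the scaling, we get for all $t\in[1/T,T]$
\begin{equation}\label{scaled}
t^{2/3}\big(|\Pi(t)|+|Y(t)|\big)+t^{5/3}S(t)\lesssim\eta^{1/2}M^2\ell(t)^{2/\delta},\qquad\|u(t)\|_{\E(t)}\lesssim M\ell(t)^{1/\delta}.
\end{equation}
The sum of the first three terms in the bracket of \eqref{energy} is comparable to $\|v\|_{L^2}^2+t^2S$, hence to $t^{1/3}m(t)^2$. Also $m(1)\lesssim1$. Integrating \eqref{energy} from $1$ to $t$ and using \eqref{scaled}, we obtain
\[ t^{1/3}m(t)^2\lesssim\big(1+\eta^{1/2}M^2\big)\,t^{1/3}\ell(t)^{2/\delta}. \]
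For $\eta$ small and $N_0$ large, this gives $m(t)\ell(t)^{-1/\delta}\le M/2$ on $[1/T,T]$. Therefore $M=N_0$, whatever $T$ is, and \eqref{scaled} gives the result.
\end{proof}

\section{Well-posedness on the critical space}\label{sec:6}

In this section, times lie in $[1/T,T]$ and implicit constants depend on $K$ and $T$.

\begin{lem}\label{lem:lip}
Let $u,u^\sharp$ be regular solutions whose norms at time $1$ are at most $K$. Then
\begin{align}
\|v(t)-\G(t-t_0)v(t_0)\|_{L^2}&\lesssim|t-t_0|^{1/2},\label{holder}\\
\|u(t)-u^\sharp(t)\|_{\E(t)}&\lesssim\|u(1)-u^\sharp(1)\|_{\E(1)}.\label{lip}
\end{align}
\end{lem}

\begin{proof}
By Proposition \ref{prop:apriori}, both solutions have norm $O(1)$ on $[1/T,T]$. So $\|u^2\|_\star\lesssim1$ by \eqref{dec1}. Let $J\ni t_0$ be a short interval. Equation \eqref{eqv} and Lemma \ref{lem:smooth} give $\|v\|_{Z(J)}\lesssim1+|J|^{1/2}\|v\|_{Z(J)}$. This norm is finite, so $\|v\|_{Z(J)}\lesssim1$, and likewise for $v^\sharp$. Applying Lemma \ref{lem:smooth} to the Duhamel term gives \eqref{holder}.

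Let $z=u-u^\sharp$, $V=v-v^\sharp$ and $A=\sup_J\|z(t)\|_{\E(t)}$. We have
\[ V_t+V_{xxx}=-3\epsilon u^2V_x-3\epsilon\big(u^2-(u^\sharp)^2\big)v^\sharp_x,\qquad\|u^2-(u^\sharp)^2\|_\star\lesssim A. \]
Lemma \ref{lem:smooth} yields $\|V\|_{Z(J)}\lesssim\|V(t_0)\|_{L^2}+|J|^{1/2}A$. By \eqref{dec1}, $|(u^3-(u^\sharp)^3)_x|\lesssim A\jap x^{-1/4}$, so \eqref{mu} yields $\mu(z(t))\lesssim\mu(z(t_0))+|J|^{1/2}A$. Finally,
\[ \|f-f^\sharp-V\|_{L^2}\lesssim\|u^3-(u^\sharp)^3\|_{L^2}\lesssim\|\jap x^{-1/2}z\|_{L^2}\lesssim\mu(z). \]
With \eqref{equiv}, these bounds give $A\lesssim\|z(t_0)\|_{\E(t_0)}+|J|^{1/2}A$. The last term is absorbed if $|J|$ is small in terms of $K$ and $T$. Iterating proves \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Statement (2) follows from Proposition \ref{prop:L2}.

\emph{Step 1. Existence and bounds.} Define $u_{1,n}$ by $\hat u_{1,n}(p)=\chi(p/n)\hat u_1(p)$. This operation is linear, is bounded on $\E(1)$ uniformly in $n\ge1$, and preserves $a$. Let $u_n$ be the regular solution given by Lemma \ref{lem:reg}. By Proposition \ref{prop:apriori}, the $u_n$ satisfy the bound in (3) uniformly in $n$.

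Hence $u_n$ is bounded in $L^\infty_{\loc}W^{1,\infty}_{\loc}$ and $\partial_tu_n$ is bounded in $L^\infty_{\loc}H^{-1}_{\loc}$. A subsequence converges locally uniformly on $(0,+\infty)\times\R$ to a distributional solution $u$. By \eqref{dec1}, $u\in\mathscr C((0,+\infty),\mathcal S')$, $u_n(t)\to u(t)$ in $\mathcal S'$ for each $t$, and $u(1)=u_1$. The bounds on the profiles imply that $\tilde u_n(t)\to\tilde u(t)$ uniformly on bounded subsets of $(0,+\infty)$, and that $f_n(t)\rightharpoonup f(t)$ in $L^2$. So $u$ is a solution satisfying (3), and $a$ is constant.

By uniqueness, the whole sequence converges. Passing to the limit in \eqref{lip} gives (4).

\emph{Step 2. Continuity in time.} By \eqref{dec1} and dominated convergence, $u_n(t)^3\to u(t)^3$ in $L^2$, and $t\mapsto u(t)^3$ is continuous in $L^2$. So \eqref{holder} holds for $u$, and
\[ \|f(t)-\G(t-t_0)f(t_0)\|_{L^2}\to0\quad\text{as }t\to t_0. \]
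Let $z(t)=u(t)-\G(t-t_0)u(t_0)$. Its profile is $\tilde u(t)-\tilde u(t_0)$, and $Lz=f(t)-\G(t-t_0)f(t_0)$. Since $|(u^3)_x|\lesssim\jap x^{-1/4}$, \eqref{mu} gives $\mu(z(t))\lesssim|t-t_0|^{1/2}$. By \eqref{equiv}, $\|z(t)\|_{\E(t)}\to0$ as $t\to t_0$. This completes the proof of (1).
\end{proof}

\section{Unbounded solutions}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{th2}]
For $\epsilon=1$, consider the soliton $u=\sqrt2\operatorname{sech}(x-t)$. By \eqref{dec1}, $\|u(t)\|_{\E(t)}\gtrsim t^{1/3}\|u(t)\|_{L^\infty}\gtrsim t^{1/3}$.

Now let $\epsilon=-1$. Replacing $u$ by $-u$ if necessary, we assume $\nu:=-\sqrt2a\ge1$. Suppose that $\|u(t)\|_{\E(t)}$ is bounded on $I$, where $I=(0,1]$ or $I=[1,+\infty)$.

By the equation, there is a continuous function $U$ with $U_x=u$ and $U_t=-u_{xx}+u^3$. We use $\Psi=e^{\sqrt2U}$, which is the square of the zero energy eigenfunction associated with the Miura transformation \cite{Miura68}. A direct computation gives
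\begin{equation}\label{Psi}
\Psi_t+\Psi_{xxx}-3(u^2\Psi)_x=0.
\end{equation}

\emph{Step 1. The size of $\Psi$.} Let $y=t^{-1/3}x$. Write $u=(a+f+3tu_{xx})/x$ and integrate in $x$, by parts for the last term. Using \eqref{dec1} and $\|f\|_{L^2}\lesssim t^{1/6}$, we get, uniformly in $t\in I$,
\[ U=a\log|x|+c_\pm(t)+O(|y|^{-1/2})\qquad\text{for }\pm y\ge1. \]
Test $U_t=-u_{xx}+u^3$ against $R^{-1}\chi(x/R\mp2)$ and let $R\to+\infty$. The right-hand side tends to $0$, so $c_\pm$ do not depend on $t$. By \eqref{dec1}, $U$ varies by $O(1)$ on $|y|\le1$. Hence there are constants $C_\pm>0$ such that, uniformly in $t\in I$,
\begin{equation}\label{size}
\Psi\simeq(t^{1/3}+|x|)^{-\nu},\qquad\Psi=C_\pm|x|^{-\nu}\big(1+O(|y|^{-1/2})\big)\quad\text{for }\pm y\ge1.
\end{equation}

\emph{Step 2. Conclusion.} Test \eqref{Psi} against $\chi(x/R)$. For each $t\in I$, \eqref{dec1} and \eqref{size} give
\[ \lim_{R\to+\infty}\int\big(\Psi(t,x)-\Psi(1,x)\big)\chi(x/R)\,dx=0. \]
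If $\nu>1$, then $\int\Psi(t,x)\,dx$ is constant on $I$, whereas \eqref{size} shows that it is comparable to $t^{(1-\nu)/3}$. If $\nu=1$, then \eqref{size} gives, for large $R$,
\[ \int\Psi(t,x)\chi(x/R)\,dx=(C_++C_-)\log(R/t^{1/3})+O(1), \]
so $\log t$ is bounded on $I$. In both cases we reach a contradiction.
\end{proof}

\end{document}
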